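\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Comon}{\mathsf{Comon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\pos}{\rightsquigarrow}

\title{Oplax Hopf algebras via partial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buckley, Fieremans, Vasilakopoulou and Vercruysse that Hopf $\V$-categories with object set $X$ are the oplax Hopf monoids over $X^2$ in $\Span|\V$, including its statements on monoids, bimonoids and their duals. One closure property of partial maps settles all the coherence axioms, and the rest is a comparison of matrix entries. The proof works with any groupoid in place of $X^2$.
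\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several generalizations of Hopf algebras consist of a family of objects whose operations change the index. It is natural to look for a setting in which such a family is a single Hopf object. For Turaev's \emph{Hopf group-algebras} and \emph{Hopf group-coalgebras}, Caenepeel and De Lombaerde \cite{CDL} found one in monoidal categories of families. The \emph{Hopf categories} of Batista, Caenepeel and Vercruysse \cite{BCV} have a multiplication that is defined only for composable indices, so that functions between index sets have to give way to spans. B\"ohm \cite{Bohm} constructed a suitable monoidal bicategory of decorated spans and described Hopf categories as Hopf monads in it.

Buckley, Fieremans, Vasilakopoulou and Vercruysse \cite{BFVV} used another instance $\Span|\V$ of B\"ohm's construction, in which a Hopf category is an object. They defined \emph{oplax bimonoids} and \emph{oplax Hopf monoids}, and their main theorem \cite[Thm.~6.2.1]{BFVV} identifies those lying over $X^2$ with semi-Hopf and Hopf $\V$-categories. Their proof has two stages. The structure on $X^2$ is first built in $\Span$ by computing pullbacks, and each of its 2-cells is then lifted to $\Span|\V$ by a pasting calculation. For the coherence axioms they note that the relevant codomains have jointly monic legs.

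The proof below has one stage and no pasting calculations. We read a 1-cell as a collection of entries, each an arrow of $\V$, and make two observations.
\begin{enumerate}[(a)]
\item Every structure 2-cell and every axiom of an oplax bimonoid ends at a normal form, in which one first comultiplies and then multiplies. A normal form is either a tensor power of the unit or a composite of partial maps. In both cases it has at most one entry in each position. This proves all the axioms at once, with no need to compute their codomains.
\item The four compatibility 2-cells come from a single construction, applied to the multiplication and to the unit. They exist exactly when the entries of these two 1-cells are comonoid morphisms.
\end{enumerate}
The structure on $X^2$ in $\Span$ is then the case $\V=\mathbf 1$ of the result, so it need not be constructed in advance. Indexing by an arbitrary category also lets us treat enriched categories and families of monoids together. The invertibility conditions on the antipode, whose verification is left to the reader in \cite{BFVV}, take one line.

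The ingredients have familiar sources. The uniqueness clause of Lemma~\ref{lem:matrix} is the observation of \cite[Rem.~4.1.1, 5.1.1]{BFVV}. Partial maps are studied as a bicategory in \cite{Car}, and the normal forms are the usual ones for bialgebras \cite{Lack}. Observation (b) adapts the lax comonoid morphisms of \cite{CW}; related componentwise descriptions occur in \cite[\S2]{CDL} and \cite[\S2.6]{Bohm}. That arbitrary groupoids give oplax Hopf monoids in $\Span$ is stated in \cite[Rem.~4.5.2]{BFVV}. Our contribution is the shorter argument assembled from these ideas. From the literature we take only the definitions and the braided monoidal bicategory $\Span|\V$ in which the theorem is stated.

Section~\ref{sec:prelim} recalls the oplax notions. Section~\ref{sec:span} describes $\Span|\V$ by entries and establishes (a) and (b). Section~\ref{sec:main} proves the theorem, and the appendix tabulates the coherence axioms. Numbered references to \cite{BFVV} and \cite{Bohm} follow the arXiv versions.

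\section{Preliminaries}\label{sec:prelim}

Throughout, $(\V,\ot,I,\sigma)$ is a braided monoidal category. We suppress the associativity and unit constraints of tensor products, including cartesian products of sets. We braid $\V^\op$ by taking $\sigma_{B,A}$ as the component at $(A,B)$.

\subsection{Oplax bimonoids}

Let $A$ be an object of a braided monoidal bicategory. A \emph{pseudomonoid} structure on $A$ \cite{DS} consists of 1-cells $m\colon A\ot A\to A$ and $j\colon I\to A$, with invertible 2-cells
\begin{equation}\label{eq:mon}
m(1\ot m)\To m(m\ot1),\qquad m(1\ot j)\To1,\qquad m(j\ot1)\To1
\end{equation}
satisfying the pentagon and triangle axioms. Dually, a \emph{pseudocomonoid} structure has 1-cells $\delta\colon A\to A\ot A$ and $\eps\colon A\to I$, with invertible 2-cells
\begin{equation}\label{eq:comon}
(1\ot\delta)\delta\To(\delta\ot1)\delta,\qquad (1\ot\eps)\delta\To1,\qquad(\eps\ot1)\delta\To1 .
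\end{equation}

\begin{definition}[{\cite[Def.~3.1.1]{BFVV}}]
An \emph{oplax bimonoid} carries both structures, together with 2-cells
\begin{equation}\label{eq:bimon}
\begin{aligned}
\theta&\colon\delta m\To(m\ot m)(1\ot\sigma\ot1)(\delta\ot\delta), &\qquad \chi&\colon\eps m\To\eps\ot\eps,\\
\theta_0&\colon\delta j\To j\ot j, & \chi_0&\colon\eps j\To1_I .
\end{aligned}
\end{equation}
These must make $\delta$ and $\eps$ oplax morphisms of pseudomonoids, and the 2-cells \eqref{eq:comon} must be monoidal.
\end{definition}

We shall use only the codomains of these axioms. Put $m_0=j$, $m_1=1$ and $m_{n+1}=m(m_n\ot1)$ for $n\geq1$, and define $\delta_k\colon A\to A^{\ot k}$ dually, with $\delta_0=\eps$. The \emph{normal forms} are the 1-cells
\[
N_{n,k}=m_n^{\ot k}\circ\sigma_{n,k}\circ\delta_k^{\ot n}\colon A^{\ot n}\to A^{\ot k}\qquad(n,k\geq0).
\]
Here $\sigma_{n,k}\colon(A^{\ot k})^{\ot n}\to(A^{\ot n})^{\ot k}$ is the shuffle built from braidings and identities, and an empty tensor product is $1_I$. Thus $N_{n,1}=m_n$, $N_{1,k}=\delta_k$ and $N_{0,k}=j^{\ot k}$.

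\begin{remark}\label{rem:normal}
Up to isomorphism, \emph{each 2-cell in \eqref{eq:mon}--\eqref{eq:bimon} ends at a normal form, and each axiom equates two parallel 2-cells ending at a normal form}. For the 2-cells this is visible. The pentagon, the triangle and their duals end at $m_4$, $m_2$, $\delta_4$ and $\delta_2$. The axioms for an oplax morphism $f\colon A\to B$, or for a monoidal 2-cell with codomain $f$, end at $m_n^B f^{\ot n}$ for some $n\leq 3$. In our case $f=\delta_k$ and $B=A^{\ot k}$, whose $n$-fold multiplication is $m_n^{\ot k}\sigma_{n,k}$. Appendix~\ref{app} gives the full list.
\end{remark}

\subsection{Oplax Hopf monoids}

The \emph{convolution} of 1-cells $f,g\colon A\to A$ is $f\odot g=m(f\ot g)\delta$, and its unit is $j\eps$.

\begin{definition}[{\cite[\S3.4]{BFVV}}]\label{def:antipode}
An \emph{oplax Hopf monoid} is an oplax bimonoid equipped with an \emph{oplax antipode}. This is a 1-cell $s\colon A\to A$ with 2-cells
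\[
\tau_1\colon1\odot s\To j\eps,\qquad\tau_2\colon s\odot1\To j\eps
\]
such that the two induced 2-cells $1\odot s\odot1\To1$ are equal and invertible, as are the two induced 2-cells $s\odot1\odot s\To s$.
\end{definition}

\section{The braided monoidal bicategory $\Span|\V$}\label{sec:span}

In this section we restate the definition of $\Span|\V$ from \cite{Bohm} and \cite[\S5.1]{BFVV} in terms of entries, and prove the three lemmas on which the theorem rests.

\subsection{Monoidal bicategory structure}

An object is a family $A=(A_p)_{p\in P}$ of objects of $\V$, indexed by a set. A 1-cell $F\colon(A_p)_{p\in P}\to(B_q)_{q\in Q}$ is a span $P\leftarrow S\to Q$ in which each element of $S$ over $(p,q)$ is labelled by an arrow $f\colon A_p\to B_q$. We call such an element an \emph{entry} of $F$, with \emph{position} $p\pos q$ and \emph{value} $f$, and write $f\colon p\pos q$. Distinct entries may have the same position and value.

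A 2-cell $F\To G$ is a function from the entries of $F$ to those of $G$ that preserves positions and values. It is invertible exactly when it is bijective.

The tensor product of objects is $(A\ot B)_{(p,q)}=A_p\ot B_q$, and the unit is $I$, indexed by $\{*\}$. On 1-cells the operations are as follows.
\begin{itemize}
\item $GF$ has one entry $gf\colon p\pos r$ for each pair of entries $f\colon p\pos q$ of $F$ and $g\colon q\pos r$ of $G$.
\item $F\ot F'$ has one entry $f\ot f'\colon(p,p')\pos(q,q')$ for each pair of entries $f\colon p\pos q$ of $F$ and $f'\colon p'\pos q'$ of $F'$.
\item The identity has entries $1\colon p\pos p$, and the braiding has entries $\sigma\colon(p,q)\pos(q,p)$.
\end{itemize}
As in \cite{BFVV}, the pullback of an identity function is chosen to be an identity.

For the terminal category $\V=\mathbf1$ we obtain $\Span$. A structure in $\Span|\V$ lies \emph{over} a structure in $\Span$ if it yields the latter when all labels from $\V$ are erased.

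\subsection{Matrices and partial maps}

\begin{definition}
A 1-cell is a \emph{matrix} if it has at most one entry in each position. It is a \emph{partial map} if at most one entry starts at each index of its domain, and a \emph{total map} if exactly one does.
\end{definition}

These properties are invariant under isomorphism, and partial maps are matrices. The rules above show that matrices are closed under $\ot$, and that \emph{partial maps are closed under both $\ot$ and composition}. Identities, braidings and the suppressed constraint 1-cells are total maps.

\begin{lemma}\label{lem:matrix}
Let $F,G$ be parallel 1-cells, where $G$ is a matrix. There is at most one 2-cell $F\To G$, and there is one if and only if every entry of $F$ is matched by an entry of $G$ with the same position and value. This 2-cell is invertible if $F$ is a matrix with the same occupied positions as $G$, or if $F$ and $G$ are total maps.
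\end{lemma}

\begin{proof}
An entry of $F$ can only be sent to the entry of $G$ in the same position. In the last two cases, the entries of $F$ and of $G$ are indexed by the same set, of positions or of starting indices respectively, and the 2-cell preserves this indexing.
\end{proof}

\begin{lemma}\label{lem:coherence}
Let $m,j,\delta,\eps$ be 1-cells of the types in Section~\ref{sec:prelim}, where $m,\delta,\eps$ are partial maps and $j$ is a matrix. Then the 2-cells \eqref{eq:mon}--\eqref{eq:bimon} are unique if they exist, and they satisfy all the coherence axioms. The same holds for $m$, $j$ and \eqref{eq:mon} alone.
\end{lemma}

\begin{proof}
If $n\geq1$, then $j$ does not occur in $N_{n,k}$, which is therefore a partial map. If $n=0$, then $N_{n,k}=j^{\ot k}$. So every normal form is a matrix, and the claim follows from Remark~\ref{rem:normal} and Lemma~\ref{lem:matrix}. For a pseudomonoid only the forms $N_{n,1}=m_n$ occur.
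\end{proof}

\begin{remark}[Duality]\label{rem:dual}
Reversing spans identifies $\Span|(\V^\op)$ with $(\Span|\V)^\op$, in which the 2-cells keep their direction. Reversal exchanges $(m,j)$ with $(\delta,\eps)$, \eqref{eq:mon} with \eqref{eq:comon}, $\theta_0$ with $\chi$, and $N_{n,k}$ with $N_{k,n}$. It preserves the shapes of $\theta$ and $\chi_0$, convolution, and the property of being a matrix. Hence, in the situation of Lemma~\ref{lem:coherence}, the axioms are automatic for the reversed 1-cells too, and reversal is a bijection between the structures on the two sides.
\end{remark}

\subsection{Families of comonoids}

A family of comonoids $(A_p,\delta_p,\eps_p)$ in $\V$ determines total maps $\delta\colon A\to A\ot A$ and $\eps\colon A\to I$, with entries $\delta_p\colon p\pos(p,p)$ and $\eps_p\colon p\pos*$.

\begin{lemma}\label{lem:comonoid}
Let $F$ be a matrix between two families of comonoids. There exist 2-cells $\delta F\To(F\ot F)\delta$ and $\eps F\To\eps$ if and only if every value of $F$ is a comonoid morphism.
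\end{lemma}

\begin{proof}
The entries of $\delta F$ and $\eps F$ are $\delta_qf\colon p\pos(q,q)$ and $\eps_qf\colon p\pos*$, where $f\colon p\pos q$ runs through the entries of $F$. Since $F$ is a matrix, the only entry of $(F\ot F)\delta$ in position $p\pos(q,q)$ is $(f\ot f)\delta_p$. The only entry of $\eps$ in position $p\pos*$ is $\eps_p$. So the 2-cells exist exactly when $\delta_qf=(f\ot f)\delta_p$ and $\eps_qf=\eps_p$ for all $f$.
\end{proof}

\section{Hopf $\V$-categories as oplax Hopf monoids}\label{sec:main}

We first recall the enriched structures, in a notation that covers all of them, and then identify them in $\Span|\V$.

\subsection{Hopf $\V$-categories}

Let $\C$ be a small category. We write $gh$ for the composite of $g\colon x\to y$ and $h\colon y\to z$ in $\C$. The following notions are instances of lax functors out of $\C$, as in \cite{Bohm}.

\begin{definition}
A \emph{$\C$-algebra} in $\V$ is a family $(A_g)$ indexed by the arrows of $\C$, with morphisms $m_{g,h}\colon A_g\ot A_h\to A_{gh}$ for composable $g,h$ and $j_x\colon I\to A_{1_x}$ for objects $x$, such that
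\begin{equation}\label{eq:alg}
\begin{gathered}
m_{g,hk}(1\ot m_{h,k})=m_{gh,k}(m_{g,h}\ot1),\\
m_{g,1_y}(1\ot j_y)=1=m_{1_x,g}(j_x\ot1)
\end{gathered}
\end{equation}
for all composable $g,h,k$ with $g\colon x\to y$. A \emph{semi-Hopf $\C$-algebra} is a $\C$-algebra in $\Comon(\V)$. When $\C$ is a groupoid, a \emph{Hopf $\C$-algebra} is a semi-Hopf $\C$-algebra with morphisms $s_g\colon A_g\to A_{g^{-1}}$ of $\V$ such that, for all $g\colon x\to y$,
\begin{equation}\label{eq:hopf}
m_{g,g^{-1}}(1\ot s_g)\delta_g=j_x\eps_g,\qquad m_{g^{-1},g}(s_g\ot1)\delta_g=j_y\eps_g .
\end{equation}
\end{definition}

\begin{examples}\label{ex}\hfill
\begin{enumerate}[(1)]
\item Let $\C$ be the codiscrete groupoid on $X$, with arrow set $X^2$ and $(x,y)(y,z)=(x,z)$. The three definitions become those of a \emph{$\V$-category}, a \emph{semi-Hopf $\V$-category} and a \emph{Hopf $\V$-category} with object set $X$ \cite{BCV}. The corresponding kinds of \emph{$\V$-opcategory} are defined by replacing $\V$ with $\V^\op$.
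\item If $\C$ is discrete on a set $P$, a $\C$-algebra is a $P$-indexed family of monoids. For $P=X^2$ this is a \emph{$\Mon(\V)$-graph}. Dually, an $X^2$-indexed family of comonoids is a \emph{$\Comon(\V)$-graph}.
\item If $\C$ is a group, Hopf $\C$-algebras are Hopf group-algebras; see \cite{CDL}.
\end{enumerate}
\end{examples}

\subsection{Oplax Hopf monoid structure}

Families of morphisms as above, before any equations are imposed, are the same thing as 1-cells $m,j,\delta,\eps,s$ of $\Span|\V$ with the entries
\begin{equation}\label{eq:entries}
\begin{gathered}
m_{g,h}\colon(g,h)\pos gh,\qquad j_x\colon *\pos1_x,\\
\delta_g\colon g\pos(g,g),\qquad\eps_g\colon g\pos*,\qquad s_g\colon g\pos g^{-1},
\end{gathered}
\end{equation}
one for each composable pair, object or arrow of $\C$. A structure \emph{has shape $\C$} if its 1-cells have these underlying spans. Here $m$ is a partial map, $j$ is a matrix and $\delta,\eps,s$ are total maps, so Lemma~\ref{lem:coherence} applies.

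For $\C$ codiscrete on $X$, these are the spans used in \cite[\S4]{BFVV}. Those of $(m,j)$ are the spans of the \emph{groupoid pseudomonoid} $X^2$, those of $(\delta,\eps)$ form the \emph{trivial comonoid}, and that of $s$ is the antipode. Their reverses give the \emph{groupoid pseudocomonoid}, the \emph{trivial monoid} and the antipode for that pair. The proof below also shows that these spans carry the named structures in exactly one way.

\begin{theorem}[{\cite[Thm.~6.2.1]{BFVV}}]\label{thm:main}
For every braided monoidal category $\V$ and every set $X$, taking the values of the structure 1-cells gives the following bijections. The structures on the left are in $\Span|\V$, and those on the right have object set $X$.
\begin{enumerate}[\rm(1)]
\item Pseudomonoids over the groupoid pseudomonoid $X^2$ correspond to $\V$-categories, and pseudocomonoids over the groupoid pseudocomonoid to $\V$-opcategories.
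\item Monoids over the trivial monoid $X^2$ correspond to $\Mon(\V)$-graphs, and comonoids over the trivial comonoid to $\Comon(\V)$-graphs.
\item Oplax bimonoids over $X^2$, with its groupoid pseudomonoid and trivial comonoid structures, correspond to semi-Hopf $\V$-categories.
\item Oplax bimonoids over $X^2$, with its trivial monoid and groupoid pseudocomonoid structures, correspond to semi-Hopf $\V$-opcategories.
\item Oplax Hopf monoids over the oplax Hopf monoid $X^2$, structured as in {\rm(3)}, correspond to Hopf $\V$-categories.
\item Oplax Hopf monoids over the oplax Hopf monoid $X^2$, structured as in {\rm(4)}, correspond to Hopf $\V$-opcategories.
\end{enumerate}
\end{theorem}

We deduce the theorem from three propositions about an arbitrary $\C$.

\begin{proposition}\label{prop:mon}
Pseudomonoids of shape $\C$ correspond bijectively to $\C$-algebras.
\end{proposition}

\begin{proof}
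By Lemma~\ref{lem:coherence}, we need only decide when invertible 2-cells \eqref{eq:mon} exist. Each of $m(1\ot m)$ and $m(m\ot1)$ has one entry for every composable triple, in position $(g,h,k)\pos ghk$. Each of $m(1\ot j)$, $m(j\ot1)$ and $1$ has one entry for every arrow $g$, in position $g\pos g$, because exactly one identity is composable with $g$ on either side. The values of these entries are the terms of \eqref{eq:alg}. By Lemma~\ref{lem:matrix}, the 2-cells exist exactly when \eqref{eq:alg} holds, and they are then invertible.
\end{proof}

In particular, take $\C$ discrete on a set $P$. Then pseudomonoids on the spans of the trivial monoid $P$ are families of monoids. They are all strict: the 1-cells in \eqref{eq:mon} have identity right legs, so any 2-cell between them is an identity. By Remark~\ref{rem:dual}, pseudocomonoids on the spans of the trivial comonoid are families of comonoids, and are strict as well.

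\begin{proposition}\label{prop:bimon}
Oplax bimonoids of shape $\C$ correspond bijectively to semi-Hopf $\C$-algebras.
\end{proposition}

\begin{proof}
We have just seen that the pseudomonoid and pseudocomonoid structures amount to a $\C$-algebra with a comonoid structure on each $A_g$. By Lemma~\ref{lem:coherence}, it remains to decide when the 2-cells \eqref{eq:bimon} exist.

The family $A\ot A$ of tensor product comonoids has comultiplication $(1\ot\sigma\ot1)(\delta\ot\delta)$ and counit $\eps\ot\eps$, while for the comonoid $I$ both are $1_I$. Thus $(\theta,\chi)$ and $(\theta_0,\chi_0)$ are the 2-cells of Lemma~\ref{lem:comonoid} for $F=m$ and $F=j$. They exist exactly when all $m_{g,h}$ and $j_x$ are comonoid morphisms.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $\C$ is a groupoid, oplax Hopf monoids of shape $\C$ correspond bijectively to Hopf $\C$-algebras.
\end{proposition}

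\begin{proof}
By Proposition~\ref{prop:bimon}, only the antipode remains. The 1-cell $j\eps$ is a matrix, with an entry $j_z\eps_g\colon g\pos1_z$ for every arrow $g$ and object $z$. The 1-cells $1\odot s$ and $s\odot1$ have one entry for each $g\colon x\to y$, respectively
\[
m_{g,g^{-1}}(1\ot s_g)\delta_g\colon g\pos1_x,\qquad m_{g^{-1},g}(s_g\ot1)\delta_g\colon g\pos1_y .
\]
By Lemma~\ref{lem:matrix}, $\tau_1$ and $\tau_2$ exist exactly when \eqref{eq:hopf} holds, and they are unique.

Since $gg^{-1}g$ and $g^{-1}gg^{-1}$ are always defined, $1\odot s\odot1$ and $s\odot1\odot s$ are total maps, as are $1$ and $s$. Lemma~\ref{lem:matrix} therefore gives the equalities and the invertibility required in Definition~\ref{def:antipode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\V=\mathbf1$ all equations between values hold. The propositions then say that the spans underlying \eqref{eq:entries} carry unique structures of the required kinds in $\Span$. For general $\V$, having shape $\C$ is the same as lying over these structures. Indeed, erasing the labels from a structure 2-cell gives a map of spans parallel to the prescribed one, and the two agree because their codomain is a matrix.

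Now take $\C$ codiscrete on $X$. By Examples~\ref{ex}, the three propositions give the first half of (1), and then (3) and (5). The same statements for $\V^\op$ give the second half of (1), and then (4) and (6), by Remark~\ref{rem:dual}. Part (2) is the discrete case treated after Proposition~\ref{prop:mon}, with $P=X^2$.
\end{proof}

\subsection{The span of the antipode}

Parts (5) and (6) prescribe the span underlying the antipode. We finish by showing that this is no restriction. For $X^2$ one could appeal to the uniqueness theorem for firm Morita contexts \cite[Thm.~3.3.4]{BFVV}, but it is enough to look at entries.

\begin{proposition}
An oplax bimonoid of shape $\C$ admits an oplax antipode, over any span, if and only if $\C$ is a groupoid and the corresponding semi-Hopf $\C$-algebra extends to a Hopf $\C$-algebra.
\end{proposition}

\begin{proof}
Sufficiency is Proposition~\ref{prop:hopf}. Conversely, let $s$ be any oplax antipode, and consider an entry of $s$ in position $g\pos h$. If $gh$ is defined, then $1\odot s$ has an entry in position $g\pos gh$, so $\tau_1$ forces $gh$ to be an identity. Likewise $\tau_2$ forces $hg$ to be an identity whenever it is defined.

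The entries of $1\odot s\odot1$ starting at $g$ correspond to the entries $g\pos h$ of $s$ for which $ghg$ is defined, that is, for which $h$ is inverse to $g$. Since $1\odot s\odot1\cong1$, there is exactly one such entry for each $g$. In particular $\C$ is a groupoid.

An entry of $s\odot1\odot s$ comes from entries $g\pos h$ and $g\pos h'$ of $s$ with $hgh'$ defined. Then $h=h'=g^{-1}$, so its position is $g\pos g^{-1}$. Since $s\cong s\odot1\odot s$, all entries of $s$ have positions of this form. Hence $s$ is isomorphic to a 1-cell as in \eqref{eq:entries}. Transporting $\tau_1$ and $\tau_2$ along this isomorphism gives \eqref{eq:hopf}, as in Proposition~\ref{prop:hopf}.
\end{proof}

\appendix
\section{Oplax bimonoid axioms}\label{app}

For comparison with Remark~\ref{rem:normal}, the table lists the sixteen equations that define an oplax bimonoid in \cite[App.~A.1, A.2]{BFVV}, including the duals of the pseudomonoid axioms. Each equates two 2-cells with the indicated domain and codomain, up to composition with invertible constraints. A row with two domains stands for two equations.

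\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
Axiom & Domain & Codomain\\ \hline
pentagon & $m(1\ot m)(1\ot1\ot m)$ & $N_{4,1}$\\
triangle & $m(1\ot m)(1\ot j\ot1)$ & $N_{2,1}$\\
dual pentagon & $(1\ot1\ot\delta)(1\ot\delta)\delta$ & $N_{1,4}$\\
dual triangle & $(1\ot\eps\ot1)(1\ot\delta)\delta$ & $N_{1,2}$\\ \hline
$\delta$ is an oplax morphism & $\delta m(1\ot m)$ & $N_{3,2}$\\
 & $\delta m(j\ot1)$, \ $\delta m(1\ot j)$ & $N_{1,2}$\\
$\eps$ is an oplax morphism & $\eps m(1\ot m)$ & $N_{3,0}$\\
 & $\eps m(j\ot1)$, \ $\eps m(1\ot j)$ & $N_{1,0}$\\ \hline
the coassociator is monoidal & $(1\ot\delta)\delta m$ & $N_{2,3}$\\
 & $(1\ot\delta)\delta j$ & $N_{0,3}$\\
the counitors are monoidal & $(1\ot\eps)\delta m$, \ $(\eps\ot1)\delta m$ & $N_{2,1}$\\
 & $(1\ot\eps)\delta j$, \ $(\eps\ot1)\delta j$ & $N_{0,1}$
\end{tabular}
\end{center}

\end{document}
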